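\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sr}{\mathsf{r}}
\renewcommand{\d}{\mathrm{d}}

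\begin{document}

\begin{center}
\Large\textbf{Control of McKean--Vlasov SDEs with Killing: Convergence and the Sharp Rate without Convexity or Nondegeneracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the control problem of Hambly and Jettkant, in which particles on the line are killed at a state-dependent intensity, each killing displaces the survivors, and all particles feel a common noise. Hambly and Jettkant proved that the $N$-particle values converge to the mean-field value if the drift is affine in the control, the running cost is convex, and the idiosyncratic noise is nondegenerate. We prove two results. Firstly, the convergence holds without any of these three conditions. Secondly, for Lipschitz costs and an initial law with an exponential moment, the error is $O(N^{-1/2})$, and this order is optimal. Both volatilities may depend on the state and on the measure, and both may vanish. The sharp rate requires a condition on the time dependence of the idiosyncratic volatility, which holds if that volatility is nondegenerate or $\frac12$-H\"older in time. Without the condition we obtain $O(N^{-1/3})$.
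\end{abstract}

\section{Introduction}

A McKean--Vlasov or mean-field control problem stands in for the control of a large but finite particle system. The substitution is justified once the optimal cost $V^N$ of the $N$-particle system is known to approach the optimal cost $V$ of the limit, preferably with a bound on the error.

Hambly and Jettkant \cite{HJ} raised this question for a model of default contagion. Particles diffuse on the real line and are removed at a rate depending on their position and on the distribution of the survivors. Each removal shifts the other particles. Under general Lipschitz conditions, \cite{HJ} shows that the limit points of $V^N$ lie between a relaxed value and $V$. The convergence $V^N\to V$ is obtained in \cite[Theorem 2.12]{HJ} under three more hypotheses: the drift is affine in the control, the running cost is convex in the control, and the idiosyncratic volatility $\sigma$ is bounded away from zero. The proof rests on compactness and gives no rate. We remove the three hypotheses and determine the rate.

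The difficult inequality is $V\le V^N+o(1)$, because the planner can correlate the particles at will. We fix a control of the particle system and steer a representative particle so that it follows the empirical measure. Let $w$ be the difference of the two distribution functions, and penalise it by $\int\phi(w)\,\d x$, where $\phi$ is a smoothed absolute value. Let the representative particle use the action that minimises the Hamiltonian $H$ at the momentum $\phi'(w)$. Whatever the particles do, the drifts and running costs then contribute at most
\[
\int_\R H(\phi'(w))\,\partial_x w\,\d x
\]
to the growth of cost difference plus penalty. This is the integral of a derivative, so neither convexity nor ellipticity is needed to control it.

The obstacle is the idiosyncratic noise, which enters $w$ through Dirac masses and produces an infinite It\^o correction. We subtract from $w$ a corrector that absorbs this noise below the length scale $\sigma^2$. At that scale all powers of $\sigma$ cancel from the estimates, which is why $\sigma$ may vanish.

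\subsection{Related Literature}

Without killing, convergence was proved in great generality by Lacker \cite{Lac} and by Djete, Possama\"i and Tan \cite{DPT}. Algebraic rates for nonconvex problems were found in \cite{CDJS,DDJ}. For degenerate idiosyncratic noise, the closest result is that of Cecchin, Daudin, Jackson and Martini \cite{CDJM}, who work on the torus with additive common noise. In dimension one their rate is $N^{-1/19}$ for state-dependent $\sigma$ and $N^{-1/7}$ for constant $\sigma$.

Munoz \cite{Mun} recently found the optimal exponents for Wasserstein-Lipschitz costs on the torus when $\sigma$ is constant and nondegenerate. In dimension one he obtains $N^{-1/2}$ with additive common noise, and $N^{-4/7}$ up to a logarithm without it. He singles out degenerate noise as an open direction. Theorem \ref{thm:rate} treats degenerate noise in dimension one. The settings are not nested, since \cite{CDJM,Mun} use unbounded controls with a coercive cost, whereas we follow \cite{HJ} in using a compact set of actions.

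Particle approximations of control problems with absorption or soft killing are studied in \cite{CJS,CD}. For a multi-population version of the contagion model, Zhang and Wang \cite{ZW} give an $N^{-1/2}$ estimate on the empirical measure under a fixed control adapted to the common noise. That estimate does not cover controls which react to individual particles.

Several ideas below are borrowed. The plan of building a mean-field competitor that shadows the realised empirical measure is from \cite{Mun}, where it is carried out by optimal transport and heat kernel smoothing. Our choice of action is a form of the extremal shift rule of Krasovskii and Subbotin \cite{KS}, which Averboukh \cite{Ave} adapted to mean-field problems. Estimating particle systems through distribution functions goes back at least to \cite{BT}, and weighted energy estimates for such functions appear in the appendix of \cite{HJ}. Subtracting the solution of a linear equation to remove rough noise is the device of \cite{DPD}. We also use the regularisation of Lasry and Lions \cite{LL} and a randomisation argument from \cite{DPT}.

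\subsection{The Model of Government Interventions}

In the banking model of \cite[Subsection 1.2]{HJ}, the drift is the rate $g$ of capital injection, the coefficients $\sigma$, $\sigma_0$ and $\alpha$ are constant, and the default intensity is $\lambda_0\max\{-x,0\}$. The government pays for the injections and for the fraction of banks that default. Suppose that $g$ ranges over a compact interval and that the initial equity has a gamma distribution. Theorem \ref{thm:rate} then shows that the mean-field value is within $CN^{-1/2}$ of the value for $N$ banks. The constant stays bounded as $\sigma\to0$, that is, as the banks' assets become perfectly correlated. The same holds for any continuous cost of injection, convex or not.

\subsection{Main Contributions and Structure of the Paper}

Section \ref{sec:main} states the two contributions: convergence under the standing assumption of \cite{HJ} alone (Theorem \ref{thm:conv}), and the sharp rate (Theorem \ref{thm:rate}). Section \ref{sec:upper} contains stability estimates and the upper bound on $V^N$. Section \ref{sec:lower} constructs the corrector and the mean-field competitor, and completes the proofs. The appendix collects the facts about linear SPDEs that we use.

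\section{Main Results}\label{sec:main}

We write $\jb{x}=\sqrt{1+x^2}$ and $|y|^*_t=\sup_{s\le t}|y_s|$. Let $\mc M^p$ be the set of subprobability measures $v$ on $\R$ with $M_p^p(v)=\int|x|^p\,\d v<\infty$. As in \cite{HJ}, it carries the metric
\[
d_p(v,v')=W_p\bigl(v+(1-v(\R))\delta_0,\,v'+(1-v'(\R))\delta_0\bigr)+|v(\R)-v'(\R)|,
\]
where $W_p$ is the Wasserstein distance. We have $d_1(v,v')=\|v-v'\|_*$, where for a signed measure $e$
\begin{equation}\label{eq:norm}
\|e\|_*=\sup_{|\varphi(0)|\vee\mathrm{Lip}(\varphi)\le1}\langle e,\varphi\rangle
=|e(\R)|+\int_{-\infty}^0|e((-\infty,x])|\,\d x+\int_0^\infty|e((x,\infty))|\,\d x .
\end{equation}

\subsection{The Particle System and the Mean-Field Control Problem}

Take initial positions $\xi_i$, standard exponential variables $\theta_i$ and Brownian motions $W^0,\dots,W^N$, all independent. The particle system is
\begin{align*}
\d X^i_t&=b(t,X^i_t,\nu^N_t,\gamma^i_t)\,\d t+\sigma(t,X^i_t,\nu^N_t)\,\d W^i_t+\sigma_0(t,X^i_t,\nu^N_t)\,\d W^0_t\\
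&\quad-\alpha(t,X^i_{t-},\nu^N_{t-})\,\d L^N_t,\qquad X^i_0=\xi_i,
\end{align*}
where
\[
\Lambda^i_t=\int_0^t\lambda(s,X^i_s,\nu^N_s)\,\d s,\quad I^i_t=\one_{\theta_i>\Lambda^i_t},\quad
\nu^N_t=\frac1N\sum_{i=1}^NI^i_t\delta_{X^i_t},\quad L^N_t=1-\nu^N_t(\R).
\]
Controls $\gamma^1,\dots,\gamma^N$ with values in $G$ are \emph{admissible} if they are progressively measurable for the filtration generated by $(\xi_i,\theta_i,W^i)_i$ and $W^0$, and also for the smaller filtration $\mathbb F^{N,I}$ generated by $(\xi_i,I^i,W^i)_i$ and $W^0$. The value $V^N$ is the infimum of $\E\,\mc C^N$ over admissible controls, where
\[
\mc C^N=\frac1N\sum_{i=1}^N\int_0^TI^i_tf(t,X^i_t,\nu^N_t,\gamma^i_t)\,\d t+\psi(\nu^N_T).
\]

Set $\bar b(t,x,v,g)=b(t,x,v,g)-\alpha(t,x,v)\langle v,\lambda(t,\cdot,v)\rangle$. Let $\xi\sim\nu_0$ and the Brownian motion $W$ be independent of each other and of the variables above. A \emph{strong control} is a $G$-valued process $\gamma$ that is progressively measurable for the filtration of $(\xi,W,W^0)$. It drives the equation
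\begin{equation}\label{eq:mfl}
\begin{gathered}
\d X_t=\bar b(t,X_t,\nu_t,\gamma_t)\,\d t+\sigma(t,X_t,\nu_t)\,\d W_t+\sigma_0(t,X_t,\nu_t)\,\d W^0_t,\qquad X_0=\xi,\\
\Lambda_t=\int_0^t\lambda(s,X_s,\nu_s)\,\d s,\qquad \nu_t=\E[e^{-\Lambda_t}\delta_{X_t}\mid W^0].
\end{gathered}
\end{equation}
The value $V$ is the infimum over strong controls of
\[
J(\gamma)=\E\Bigl[\int_0^Te^{-\Lambda_t}f(t,X_t,\nu_t,\gamma_t)\,\d t+\psi(\nu_T)\Bigr].
\]
Our standing hypothesis is \cite[Assumption 2.2]{HJ}.

\begin{assumption}\label{ass:main}
The set $G\subset\R^d$ is nonempty, compact and convex, and $\nu_0$ is a probability measure with finite second moment. The coefficients $b,\sigma,\sigma_0,\alpha$ and $\lambda\ge0$ are defined for $v\in\mc M^1$, the costs $f,\psi$ are defined for $v\in\mc M^2$, and all are measurable. For some $C_0\ge1$:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $|\sigma|,|\sigma_0|,|\alpha|\le C_0$ and $|b|+\lambda\le C_0(1+|x|+M_1(v))$;
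\item $b,\sigma,\sigma_0,\alpha,\lambda$ are $C_0$-Lipschitz in $(x,v)$ for the distance $|x-x'|+d_1(v,v')$, and $b$ is continuous in $g$;
\item $|f|\le C_0(1+|x|^2+M_2^2(v))$ and $|\psi|\le C_0(1+M_2^2(v))$;
\item $f$ is continuous in $(x,v,g)$ and $\psi$ is continuous.
\end{enumerate}
\end{assumption}

\subsection{Convergence of the Values}

\begin{theorem}\label{thm:conv}
Suppose that Assumption \ref{ass:main} holds and that each $\xi_i$ has law $\nu_0$. Then $\lim_{N\to\infty}V^N=V$.
\end{theorem}

A rate requires quantitative information on the costs and the initial law.

\begin{assumption}\label{ass:lip}
(i) The costs $f$ and $\psi$ are $C_0$-Lipschitz in $(x,v)$ for the distance $|x-x'|+d_1(v,v')$. (ii) We have $\int e^{|x|/C_0}\,\d\nu_0(x)\le C_0$.
\end{assumption}

\begin{assumption}\label{ass:time}
There is a partition $0=t_0<\dots<t_n=T$ such that
\[
\sigma^2(t,x,v)\le C_0\bigl(\sigma^2(t',x,v)+|t-t'|\bigr)
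\]
for all $x$, $v$ whenever $t$ and $t'$ lie in the same interval $(t_{j-1},t_j)$.
\end{assumption}

After enlarging $C_0$, Assumption \ref{ass:time} holds if $\sigma^2$ is bounded away from zero, as in \cite[Theorem 2.12]{HJ}. It also holds, with no lower bound on $\sigma^2$, if $\sigma$ is independent of time or piecewise $\frac12$-H\"older in time, uniformly in $(x,v)$.

\begin{theorem}\label{thm:rate}
Suppose that Assumptions \ref{ass:main} and \ref{ass:lip} hold and that the laws of $\xi_1,\dots,\xi_N$ have average $\nu_0$. Then
\[
-CN^{-1/3}\le V^N-V\le CN^{-1/2}.
\]
If Assumption \ref{ass:time} holds as well, then
\[
|V^N-V|\le CN^{-1/2}.
\]
The constant depends only on $C_0$, $T$ and, in the second statement, the partition.
\end{theorem}

The theorem covers identically distributed initial positions. It also covers deterministic ones, with $\nu_0$ their empirical measure, which is the formulation used in \cite{CDJM,Mun}.

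\begin{remark}[Optimality]
The order $N^{-1/2}$ cannot be improved in either direction, whatever $b,\sigma,\sigma_0,\alpha$ are. Take $\lambda=1$, $f=0$ and $\psi(v)=\pm|v(\R)-e^{-T}|$. Then $V=0$, while $N\nu^N_T(\R)$ is binomial under every control. By the central limit theorem,
\[
\sqrt N\,V^N\to\pm\bigl(2e^{-T}(1-e^{-T})/\pi\bigr)^{1/2}.
\]
The order is also attained without killing. For $b=\sigma_0=\lambda=f=0$, $\sigma=1$, $\nu_0=\delta_0$ and $\psi(v)=\pm|\int x\,\d v|$, we have $V=0$ and $V^N=\pm\sqrt{2T/(\pi N)}$.
\end{remark}

\subsection{Future Work}

One would like the rate $N^{-1/2}$ without Assumption \ref{ass:time}. We have neither proved nor disproved this. The remaining case is that of a volatility which both degenerates and is irregular in time, and there our lower bound on $V^N-V$ is only $-CN^{-1/3}$. We have not tried to optimise the moment condition, and our method is confined to dimension one. Finally, \cite[Theorem 2.12]{HJ} also identifies $V$ with the values over relaxed and closed-loop controls. Our proof uses neither class, and we do not extend those identities.

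\section{Stability and the Upper Bound}\label{sec:upper}

Until Subsection \ref{sec:end}, Assumptions \ref{ass:main} and \ref{ass:lip}(i) are in force and the laws of the $\xi_i$ have average $\nu_0$. In particular $|f|+|\psi|\le C(1+|x|+M_1(v))$. Constants $C$ may depend on $C_0$, $T$ and bounds for the moments of $\nu_0$. They do not depend on $N$ or on the controls.

\subsection{The Finite Particle System}

Let $B,B^1,\dots,B^N$ be further independent Brownian motions. Let $\mathbb G=(\mc G_t)$ be the usual augmentation of the filtration generated by $\mathbb F^{N,I}$ and $B^1,\dots,B^N$. By \cite[Proposition 3.2 and the proof of Lemma 3.3]{HJ}, which make no use of the $\xi_i$ having the same law, the processes
\[
M^i_t=I^i_t+\int_0^tI^i_s\lambda(s,X^i_s,\nu^N_s)\,\d s
\]
are $\mathbb G$-martingales without common jumps. Thus $\bar M=\frac1N\sum_i(M^i-1)$ satisfies $[\bar M]_T\le1/N$, and
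\begin{equation}\label{eq:ps}
\d X^i_t=\bar b\,\d t+\sigma\,\d W^i_t+\sigma_0\,\d W^0_t+\alpha\,\d\bar M_t,
\end{equation}
with the same arguments as before. Assumption \ref{ass:main} and \eqref{eq:norm} give
\begin{equation}\label{eq:bbar}
\begin{gathered}
|\bar b(t,x,v,g)|\le C_0|x|+C(1+M_1(v)),\\
|\bar b(t,x,v,g)-\bar b(t,x',v',g)|\le C(1+M_1(v'))\bigl(|x-x'|+d_1(v,v')\bigr).
\end{gathered}
\end{equation}

Call a random variable $\mu\ge0$ \emph{sub-Gaussian} if $\E[\mu^q]^{1/q}\le C\sqrt q$ for all $q\ge1$. The running maximum of a Brownian integral with bounded integrand is sub-Gaussian. The volatilities and the term $\int\alpha\,\d L^N$ are bounded. Hence Gr\"onwall's inequality, applied first to the first moment of the population and then to a single path, yields
\begin{equation}\label{eq:paths}
|X^i|^*_T\le C\Bigl(|\xi_i|+\frac1N\sum_j|\xi_j|+\mu_i\Bigr),\qquad |X|^*_T\le C(|\xi|+\mu)
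\end{equation}
with sub-Gaussian $\mu_i$ and $\mu$. In particular, $\mc C^N$ is bounded in $L^2$.

Fix $k\ge2$ such that $\nu_0$ has a finite $k$th moment, and put
\[
\Omega_N=\Bigl\{\frac1N\sum_i|\xi_i|^k\le1+2\int|x|^k\,\d\nu_0\Bigr\},\qquad \PP'=\PP(\,\cdot\mid\Omega_N).
\]
Markov's inequality gives $\PP'\le2\PP$. We have $\PP(\Omega_N^c)\le C/N$ under Assumption \ref{ass:lip}(ii), and $\PP(\Omega_N^c)\to0$ if the $\xi_i$ all have law $\nu_0$. Since $\Omega_N\in\mc G_0$, passing to $\PP'$ preserves martingales. It changes the mean of a variable bounded in $L^2$ by at most $C\PP(\Omega_N^c)^{1/2}$. We write $\E'$ and $\|\cdot\|_q$ for the expectation and the $L^q$-norm under $\PP'$.

A \emph{gauge} is an adapted, right-continuous, nondecreasing process $\n\ge1$ with $\|\n_T\|_q\le C\sqrt q$ for all $q$. By Jensen's inequality, $(\frac1N\sum_i\mu_i^k)^{1/k}$ and all conditional $L^2$-norms of $\mu$ are sub-Gaussian. Therefore
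\begin{equation}\label{eq:gauge}
\n_t=1+\sup_{s\le t}\Bigl(\frac1N\sum_i|X^i_s|^k\Bigr)^{1/k}
\end{equation}
is a gauge. The other state processes below obey bounds like \eqref{eq:paths}, so the running maxima of their empirical or conditional $L^2$-norms are also dominated by gauges.

\begin{lemma}\label{lem:gronwall}
Let $\n$ be any gauge and write $\|y_t\|_{(R)}=\|y_t\one_{\n_t\le R}\|_2$. Let $\sx,\sd,\sr$ be nonnegative processes, bounded in $L^2$, such that for all $t$ and all $R\ge1$
\begin{enumerate}[label=(\alph*)]
\item $\|\sx_t\|_{(R)}^2\le\varepsilon_0^2+CR\int_0^t(\|\sx_s\|_{(R)}^2+\|\sd_s\|_{(R)}^2)\,\d s$;
\item $\sd_t\le\sx_t+\sr_t+C\n_t\int_0^t(\sx_s+\sd_s)\,\d s$;
\item $\|\sr_T\|_{(R)}^2+\int_0^T\|\sr_s\|_{(R)}^2\,\d s\le\varepsilon_0^2+\varepsilon_1^2e^{C_1R}$.
\end{enumerate}
Then $F=\sd_T+\n_T\int_0^T(\sx_s+\sd_s)\,\d s$ satisfies $\E'F\le C'\varepsilon_0+C''\varepsilon_1$, and $C'$ does not depend on $C_1$.
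\end{lemma}

\begin{proof}
Let $z(t)$ be the right-hand side of (a), and let $y(t)=R\int_0^t(\|\sx_s\|_{(R)}+\|\sd_s\|_{(R)})\,\d s$. By (b), $\|\sd_t\|_{(R)}\le\sqrt{z(t)}+\|\sr_t\|_{(R)}+Cy(t)$. Hence $(z+y^2)'\le CR(z+y^2+\|\sr_t\|_{(R)}^2)$. Gr\"onwall's inequality and (c) give $\|F\one_{\n_T\le R}\|_2\le Ce^{CR}(\varepsilon_0+\varepsilon_1e^{C_1R})$. Now use
\[
\E'F\le\sum_{R=1}^\infty\|F\one_{\n_T\le R}\|_2\,\PP'(\n_T>R-1)^{1/2}
\]
and the Gaussian tail of $\n_T$.
\end{proof}

\begin{remark}\label{rem:use}
We use the lemma three times, always as follows. Two populations $X$ and $\hat X$ share their noises and controls, and their coefficients are evaluated along flows $\nu$ and $\hat\nu$. They carry survival weights $\mathsf w\in[0,1]$ and $\hat{\mathsf w}\in\R$, and $\nu$ is the $\mathsf w$-weighted distribution of $X$. We let $\sd=d_1(\nu,\hat\nu)$, we let $\sx$ be the conditional or empirical $L^2$-norm of $X-\hat X$, and we let $\sr$ be the $\|\cdot\|_*$-distance from $\hat\nu$ to the $\hat{\mathsf w}$-weighted distribution of $\hat X$. The gauge dominates $M_1(\hat\nu)$ and the $L^2$-norm of $\hat X$.

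Condition (a) follows from \eqref{eq:bbar} and It\^o's formula for $|X-\hat X|^2$, stopped when the gauge exceeds $R$. Any extra martingale term or initial discrepancy goes into $\varepsilon_0$. In each application $|\mathsf w_t-\hat{\mathsf w}_t|\le C\int_0^t(|X_s-\hat X_s|+\sd_s)\,\d s$. So (b) follows from the Cauchy--Schwarz inequality and
\[
\|\mathsf w\delta_x-\hat{\mathsf w}\delta_{\hat x}\|_*\le|x-\hat x|+(1+|\hat x|)|\mathsf w-\hat{\mathsf w}|.
\]
The same bounds show that the costs, averaged over the two populations, differ by at most $CF$.
\end{remark}

\subsection{Randomised Controls}

Let $\Theta,\Theta^0$ be random elements of Polish spaces such that $\xi,W,W^0,\Theta,\Theta^0$ are independent. A \emph{randomised control} is a $G$-valued process that is progressively measurable for the filtration generated by $(\xi,\Theta,\Theta^0)$, $W$ and $W^0$. For such a control we condition on $(\Theta^0,W^0)$ in \eqref{eq:mfl}. The equation has a unique strong solution by \cite[Proposition 3.10]{HJ}, and we define $J(\gamma)$ as before.

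\begin{lemma}\label{lem:random}
Every randomised control satisfies $J(\gamma)\ge V$.
\end{lemma}

\begin{proof}
Fix $h\in(0,T)$. Atomless standard probability spaces are isomorphic. So there is a Brownian motion $\hat W$ on $[0,h]$ that generates, up to null sets, the same $\sigma$-algebra as $(\Theta,W|_{[0,h]})$. Continue it after $h$ with the increments of $W$. Build $\hat W^0$ from $(\Theta^0,W^0)$ in the same way. Let $\hat\gamma$ be constant before $h$ and equal to $\gamma$ afterwards. It is a strong control for $(\xi,\hat W,\hat W^0)$, so its cost is at least $V$.

The two state processes differ by $O(\sqrt h)$ in $L^2$ on $[0,h]$. They solve the same equation on $[h,T]$, and their flows are conditioned on the same $\sigma$-algebra. Lemma \ref{lem:gronwall}, which is valid under any probability measure, applies with $\sr=0$ and $\varepsilon_0=C\sqrt h$. Hence the costs differ by $O(\sqrt h)$. Let $h\to0$.
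\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
Under Assumption \ref{ass:lip}(ii), $V^N\le V+CN^{-1/2}$. If instead the $\xi_i$ all have law $\nu_0$, then $\limsup_NV^N\le V$.
\end{proposition}

\begin{proof}
Take $k=2$ and fix a strong control $\gamma$ with solution $(X,\Lambda,\nu)$. The processes $\gamma,X,\Lambda$ are nonanticipative functionals of $(\xi,W,W^0)$. Evaluating them at $(\xi_i,W^i,W^0)$ gives $\gamma^i,\bar X^i,\bar\Lambda^i$, and we use the controls $\gamma^i$ in the particle system.

Let $\mc W$ be generated by the $\xi_i$ and the paths of $W^0,\dots,W^N$. For a bounded $\mc W$-measurable variable, the martingale of its conditional expectations given $\mc G_t$ is continuous, by Brownian martingale representation. Its product with the finite variation martingale $M^i$ is therefore a martingale. It follows that the $M^i$ are martingales for $(\mc G_t\vee\mc W)$. They are orthogonal and $[M^i-1]_T\le1$. Put
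\[
E^i_t=e^{-\bar\Lambda^i_t}+\int_0^te^{-(\bar\Lambda^i_t-\bar\Lambda^i_s)}\,\d M^i_s .
\]
Given $\mc W$, the integrals are centred and uncorrelated, with variances at most one. Given $W^0$, the pairs $(\bar X^i,\bar\Lambda^i)$ are independent, and their laws average to that of $(X,\Lambda)$. Thus $e_t=\frac1N\sum_iE^i_t\delta_{\bar X^i_t}-\nu_t$ satisfies $\E|e_t(O)|^2\le2\PP(X_t\in O)/N$ for every Borel set $O$. Split the integrals in \eqref{eq:norm} at $|x|=L$ and use Minkowski's inequality. For $\sr_t=\|e_t\|_*$ this gives
\begin{equation}\label{eq:sample}
\|\sr_t\|_2\le\frac C{\sqrt N}\Bigl(1+\int_0^L\PP(|X|^*_T\ge x)^{1/2}\,\d x\Bigr)+C\,\E\bigl[(|X|^*_T-L)_+^2\bigr]^{1/2}.
\end{equation}
Under Assumption \ref{ass:lip}(ii), letting $L\to\infty$ bounds this by $CN^{-1/2}$. In general it tends to zero uniformly in $t$, as we see by letting first $N$ and then $L$ tend to infinity.

Since $\d(I^i-E^i)=-(I^i-E^i)\,\d\bar\Lambda^i-I^i\,\d(\Lambda^i-\bar\Lambda^i)$, we have
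\[
|I^i_t-E^i_t|\le C\int_0^t\bigl(|X^i_s-\bar X^i_s|+d_1(\nu^N_s,\nu_s)\bigr)\,\d s .
\]
So Remark \ref{rem:use} applies to $(X^i,I^i,\nu^N)$ and $(\bar X^i,E^i,\nu)$. The last term of \eqref{eq:ps} contributes $C/N$ to $\varepsilon_0^2$. The cost of the second population is bounded in $L^2$ and has mean $J(\gamma)$. Hence
\[
\E\,\mc C^N\le J(\gamma)+C\bigl(N^{-1/2}+\sup\nolimits_t\|\sr_t\|_2+\PP(\Omega_N^c)^{1/2}\bigr).
\]
Both claims follow from \eqref{eq:sample}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Fix admissible controls $\gamma^1,\dots,\gamma^N$. We use an accuracy $\eps$ and a truncation level $\ell$ for the initial positions, and treat two regimes together:
\begin{itemize}[noitemsep]
\item[(R)] Assumptions \ref{ass:lip} and \ref{ass:time} hold, $\eps=N^{-1/2}$, $k=13$ and $\ell=\infty$;
\item[(G)] $\eps=N^{-1/3}$, $k=2$, and either $\ell<\infty$, or $\ell=\infty$ and Assumption \ref{ass:lip}(ii) holds.
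\end{itemize}
Constants $C$ may now depend on $\ell$, while constants $C^\circ$ do not.

\begin{proposition}\label{prop:lower}
With $\vartheta_\ell=(\int_{|x|>\ell}\jb x^2\,\d\nu_0)^{1/4}$, we have in both regimes
\[
V\le\E\,\mc C^N+C\eps+C^\circ\bigl(\vartheta_\ell+\PP(\Omega_N^c)^{1/2}\bigr).
\]
\end{proposition}

We work under $\PP'$, and $\n$ is the gauge \eqref{eq:gauge}. We freeze the measure argument at $\nu^N_t$ and write $b_t(x,g)$, $\sigma_t(x)$, $c_t(x)$, $\lambda_t(x)$, $f_t(x,g)$ for the resulting values of $\bar b$, $\sigma$, $\sigma_0$, $\lambda$, $f$. We set
\[
a_t=\tfrac12(\sigma_t^2+\eps^2),\qquad A_t=a_t+\tfrac12c_t^2 .
\]
Integrals without a differential are over $x\in\R$, and primes on coefficients denote derivatives in $x$.

\subsection{Regularising the Empirical Measure}

For $z\in[0,1]$, define auxiliary particles by
\[
\d\tilde X^{i,z}_t=b_t(X^i_t,\gamma^i_t)\,\d t+\sigma_t(\tilde X^{i,z}_t)\,\d W^i_t+\eps\,\d B^i_t+c_t(\tilde X^{i,z}_t)\,\d W^0_t .
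\]
They start from $\xi_i+\eps z$ in regime (G). In regime (R) they start from $\xi_i$, and we drop the label $z$. We abbreviate
\[
\Av[\,\cdot\,]=\frac1N\sum_{i:\,|\xi_i|\le\ell}\int_0^1(\,\cdot\,)\,\d z,\qquad \tilde\nu_t=\Av[I^i_t\delta_{\tilde X^{i,z}_t}].
\]
A \emph{shadow control} is a $G$-valued process $\gamma$ that is progressively measurable for the filtration generated by $\mathbb G$ and $(\xi,W,B)$. Its \emph{shadow} is given by $\hat X_0=\xi$, $\hat\Lambda_t=\int_0^t\lambda_s(\hat X_s)\,\d s$ and
\[
\d\hat X_t=b_t(\hat X_t,\gamma_t)\,\d t+\sigma_t(\hat X_t)\,\d W_t+\eps\,\d B_t+c_t(\hat X_t)\,\d W^0_t .
\]
By \eqref{eq:ps}, $X^i-\tilde X^{i,z}$ is a martingale. As $[\bar M]_T\le\eps^2$, the Burkholder--Davis--Gundy and Gr\"onwall inequalities give
\begin{equation}\label{eq:close}
\bigl\||X^i-\tilde X^{i,z}|^*_T\bigr\|_q\le C^\circ_q\,\eps\qquad(q\ge2).
\end{equation}
As in \eqref{eq:paths}, we have $|\tilde X^{i,z}|^*_T\le C^\circ(|\xi_i|+\n_T+\mu_{i,z})$ and $|\hat X|^*_T\le C^\circ(|\xi|+\n_T+\mu)$ with sub-Gaussian $\mu_{i,z}$ and $\mu$. We can therefore fix $\kappa_0\in(0,1/(4C_0))$ so small that $\varpi(x)=e^{4\kappa_0\jb x}$ satisfies
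\begin{equation}\label{eq:expmom}
\frac1N\sum_i\E'\bigl[\one_{|\xi_i|\le\ell}\,\varpi(|\tilde X^{i,z}|^*_T)^{20}\bigr]+\E'\bigl[\one_{|\xi|\le\ell}\,\varpi(|\hat X|^*_T)^{20}\bigr]\le C
\end{equation}
for all $z$ and all shadow controls.

Up to sign, the idiosyncratic noise in the distribution function of $\tilde\nu$ is the distribution-valued martingale
\[
\d\mc N_t=\Av\bigl[I^i_t\,\delta_{\tilde X^{i,z}_t}\bigl(\sigma_t(\tilde X^{i,z}_t)\,\d W^i_t+\eps\,\d B^i_t\bigr)\bigr].
\]
The next result trades it for a noise with values in $L^2(\R)$.

\begin{proposition}[Corrector]\label{prop:corrector}
There are $\mathbb G$-progressively measurable $L^2(\R)$-valued processes $Z,U,S^i,\tilde S^i$ such that $Z_0=Z_T=0$ and, in the sense of distributions,
\begin{equation}\label{eq:Z}
\d Z=\partial_x(AZ_x-U)\,\d t-\partial_x(cZ)\,\d W^0+\d\mc N-\d\mc S,\qquad \d\mc S=\sum_i(S^i\,\d W^i+\tilde S^i\,\d B^i).
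\end{equation}
With $|S|^2=\sum_i((S^i)^2+(\tilde S^i)^2)$, they satisfy
\begin{equation}\label{eq:E0}
\Bigl\|\int_0^T\n_t^{-13}\mc E^0_t\,\d t\Bigr\|_2\le C\eps,\qquad\text{where}\quad
\mc E^0=\frac1\eps\int\varpi\Bigl(\frac{Z^2+U^2}{a}+|S|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof in regime (G)]
We take $Z=U=0$ and $\mc S=\mc N$. Let $\pi^i_t=\int_0^1\delta_{\tilde X^{i,z}_t}\,\d z$. The difference $\tilde X^{i,z}_t-\tilde X^{i,z'}_t$ equals $\eps(z-z')$ times a stochastic exponential with bounded integrands. The negative moments of that exponential are bounded, so
\[
\PP'\bigl(|\tilde X^{i,z}_t-\tilde X^{i,z'}_t|\le r\bigr)^{1/4}\le C\min\Bigl\{1,\frac{r^2}{\eps^2|z-z'|^2}\Bigr\}.
\]
By Minkowski's inequality, $r^{-1}\iint\one\{|\tilde X^{i,z}_t-\tilde X^{i,z'}_t|\le r\}\,\d z\,\d z'$ has $L^4(\PP')$-norm at most $C/\eps$. This variable dominates the squared $L^2(\R)$-norm of $\pi^i_t*r^{-1}\one_{[0,r]}$. Letting $r\to0$, Fatou's lemma shows that $\pi^i_t$ has a density with $\|\int(\pi^i_t)^2\|_4\le C/\eps$. It is supported in $[\tilde X^{i,0}_t,\tilde X^{i,1}_t]$. Since $|S|^2\le CN^{-2}\sum_{|\xi_i|\le\ell}(\pi^i)^2$, H\"older's inequality and \eqref{eq:expmom} give $\|\int\varpi|S_t|^2\|_2\le C/(N\eps)=C\eps^2$.
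\end{proof}

\begin{proof}[Proof in regime (R)]
The corrector vanishes at both ends of its time interval, so we may construct it separately on each interval of the partition. We therefore assume that the partition is trivial.

\textit{Step 1: a smooth substitute for $a$.} Encode the particle system by
\[
\zeta_t=N^{-1/2}(I^j_tX^j_t,\,I^j_t)_{j\le N}\in\R^{2N}.
\]
The empirical measure is a $\sqrt2$-Lipschitz function of this vector for the metric $d_1$. Hence $\sigma$ defines a function $\sigma(t,y)$ on the set $\mc Y\subset\R^{1+2N}$ of pairs $y=(x,\zeta)$ that encode a configuration, with Lipschitz constant at most $2C_0$. For $t\in\R$ and $y\in\R^{1+2N}$ put
\begin{align*}
\varsigma_1(t,y)&=1\wedge\inf_{t'\in(0,T),\,y'\in\mc Y}\bigl\{\sigma^2(t',y')+|t-t'|+|y-y'|^2\bigr\},\\
\varsigma_2(t,y)&=\sup_{y'\in\R^{1+2N}}\bigl\{\varsigma_1(t,y')-2|y-y'|^2\bigr\}.
\end{align*}
Assumption \ref{ass:time} gives $\varsigma_1\le\sigma^2\le C\varsigma_1$ on $(0,T)\times\mc Y$. Since $\varsigma_1(t,y')\le2\varsigma_1(t,y)+2|y-y'|^2$, we have $\varsigma_1\le\varsigma_2\le2\varsigma_1$. Both functions are $1$-Lipschitz in $t$. In $y$, the function $\varsigma_1-|y|^2$ is concave and $\varsigma_2+2|y|^2$ is convex. Moreover
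\[
\varsigma_2(t,y)-2|y|^2=\sup_{y'}\bigl\{\varsigma_1(t,y')-|y'|^2-|y'-2y|^2\bigr\}
\]
is concave, because the expression in braces is jointly concave in $(y,y')$. Mollify $\varsigma_2$ with uniform error at most $\eps^2/2$ and add $\eps^2$. The resulting smooth function $\varsigma$ satisfies
\begin{equation}\label{eq:scale}
\eps^2\le\varsigma\le2,\quad|\partial_t\varsigma|\le1,\quad|\nabla^2\varsigma|\le4,\quad C^{-1}a_t(x)\le\varsigma(t,x,\zeta_t)\le Ca_t(x),
\end{equation}
where Hessians are measured in operator norm. Positivity and the Hessian bound imply $|\nabla\varsigma|^2\le8\varsigma$, so $\sqrt\varsigma$ is $\sqrt2$-Lipschitz in $y$.

\textit{Step 2: the weight.} Let $\Xi=\varpi(x)(T-t)^{-1}\varsigma^{-2}$. Then
\[
|\nabla\Xi|\le C\,\Xi\,\varsigma^{-1/2},\qquad|\nabla^2\Xi|\le C\,\Xi/\varsigma,\qquad\partial_t\Xi\le\Xi\bigl((T-t)^{-1}+2/\varsigma\bigr).
\]
The drift of $\zeta$, including the compensator of its jumps, has norm at most $C\n^2$. The squared norms of its Brownian coefficients sum to at most $C$. Particle $j$ dies with intensity at most $C(\n+|X^j|)$, and $\zeta$ then jumps by at most $C\eps\jb{X^j_{t-}}$. As $\sqrt\varsigma\ge\eps$ is Lipschitz, $1/\varsigma$ grows along this jump by a factor of at most $C\jb{X^j_{t-}}^2$. So the jump $\Delta_j\Xi$ is at most $C\eps\jb{X^j_{t-}}^6\,\Xi\,\varsigma^{-1/2}$ in modulus, and its second-order Taylor remainder is at most $C\eps^2\jb{X^j_{t-}}^8\,\Xi/\varsigma$. For fixed $x$, It\^o's formula now gives
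\[
\d\Xi(t,x,\zeta_t)=\dot\Xi\,\d t+\sum_{j=0}^N\Xi^j\,\d W^j-\sum_{j=1}^N\Delta_j\Xi\,\d M^j,
\]
where
\begin{equation}\label{eq:Xi}
\begin{gathered}
\dot\Xi\le\Xi\Bigl(\frac1{T-t}+\frac{C\n^9}\varsigma\Bigr),\qquad|\partial_x\Xi^0|\le\frac{C\,\Xi}\varsigma,\\
\sum_{j=0}^N|\Xi^j|^2\le\frac{C\,\Xi^2}\varsigma,\qquad\sum_{j=1}^NI^j\lambda(X^j)|\Delta_j\Xi|^2\le\frac{C\n^{13}\,\Xi^2}\varsigma .
\end{gathered}
\end{equation}

\textit{Step 3: the equation.} Define widths, intervals and profiles by
\[
\eta^i_t=\tfrac14\varsigma(t,\tilde X^i_t,\zeta_t)\sqrt{1-t/T},\qquad
J^i=[\tilde X^i,\tilde X^i+\eta^i],\qquad
\Upsilon^i(x)=\Bigl(1-\frac{x-\tilde X^i}{\eta^i}\Bigr)\one_{J^i}(x).
\]
Let $\rho=C_*\n^{13}/\varsigma+(T-t)^{-1}$, with a large constant $C_*$. By Appendix \ref{app:spde} and localisation, the equation
\[
\d Y=(AY_{xx}-\rho Y)\,\d t-cY_x\,\d W^0+\frac1N\sum_iI^i\Upsilon^i\bigl(\sigma(\tilde X^i)\,\d W^i+\eps\,\d B^i\bigr),\qquad Y_0=0,
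\]
has a variational solution on $[0,T)$ in the spaces with weight $\varpi$. Set $Z=Y_x$ and $U=\rho Y$. Since $\partial_x\Upsilon^i=\delta_{\tilde X^i}-\one_{J^i}/\eta^i$, equation \eqref{eq:Z} holds with
\[
(S^i,\tilde S^i)=\frac{I^i\one_{J^i}}{N\eta^i}\bigl(\sigma(\tilde X^i),\eps\bigr).
\]
On $J^i$, the function $\sqrt\varsigma$ stays within a factor of two of its value at $\tilde X^i$. Hence \eqref{eq:scale} gives
\begin{equation}\label{eq:input}
\frac1{N^2}\sum_ia(\tilde X^i)\int\Xi\,(\Upsilon^i)^2+\int\varpi|S|^2\le C\mc I,\qquad\mc I_t=\frac{\Av[\varpi(\tilde X^i_t)]}{N\sqrt{T-t}} .
\end{equation}
By \eqref{eq:expmom}, $\int_0^T\|\mc I_t\|_2\,\d t\le C\eps^2$.

\textit{Step 4: the energy estimate.} Let $\mc Q=\int\Xi Y^2$ and $\mc D=\int\Xi\,(aY_x^2+\rho Y^2)$. We apply It\^o's formula, integrate by parts and use $2A-c^2=2a$. The drift of $\mc Q$ is
\begin{align*}
&\int\Bigl[\bigl(\dot\Xi-2\rho\,\Xi+(A\Xi_x)_x+(c\,\Xi^0)_x\bigr)Y^2-2a\,\Xi Y_x^2-2A'\Xi YY_x\Bigr]\\
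&\qquad+\frac2{N^2}\sum_iI^ia(\tilde X^i)\int\Xi\,(\Upsilon^i)^2+\frac2N\sum_iI^i\sigma(\tilde X^i)\int\Xi^iY\Upsilon^i .
\end{align*}
Here $|(A\Xi_x)_x|+|(c\,\Xi^0)_x|\le C\,\Xi/\varsigma$ and $2|A'YY_x|\le aY_x^2+CY^2/\varsigma$. By \eqref{eq:Xi}, \eqref{eq:input} and Young's inequality, the second line is at most $C\mc I+C\int\Xi Y^2/\varsigma$. So for large $C_*$ the drift is at most $-\mc D+C\mc I$.

The martingale part of $\mc Q$ has the coefficient $\int(\Xi^0+(c\,\Xi)_x)Y^2$ in front of $\d W^0$. Its other terms are $\int\Xi^jY^2\,\d W^j$, $-\int\Delta_j\Xi\,Y^2\,\d M^j$ and $\frac2NI^j\int\Xi Y\Upsilon^j\,(\sigma(\tilde X^j)\,\d W^j+\eps\,\d B^j)$, for $j\ge1$. By the Cauchy--Schwarz inequality in $x$, \eqref{eq:Xi} and \eqref{eq:input}, its predictable quadratic variation grows at a rate of at most
\[
C\mc Q\Bigl(\n^{13}\int\Xi Y^2/\varsigma+\mc I\Bigr)\le\mc Q(\mc D+C\mc I),
\]
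again for large $C_*$. Put $\mc R_t=\mc Q_t+\frac12\int_0^t\mc D_s\,\d s$. The drift of $\mc R^2$ is at most $\mc R(-\mc D+C\mc I)+\mc Q(\mc D+C\mc I)\le C\mc R\mc I$. Localisation, the Cauchy--Schwarz inequality and Fatou's lemma yield
\[
\sup_{t<T}\|\mc R_t\|_2\le C\int_0^T\|\mc I_t\|_2\,\d t\le C\eps^2 .
\]
By \eqref{eq:scale}, $\varpi/a\le Ca\,\Xi$ and $\varpi\rho/a\le C\n^{13}\Xi$. Hence $\int\varpi(Z^2+U^2)/a\le C\n^{13}\mc D$, which with \eqref{eq:input} proves \eqref{eq:E0}. In particular $U$ is square-integrable up to time $T$. Treating $U$ as a free term, we see that $Y$ extends continuously to $[0,T]$. Finally, $\int\varpi Y_t^2\le4(T-t)\mc Q_t$ forces $Y_T=0$.
\end{proof}

\subsection{The Penalisation}

Fix a shadow control $\gamma$. Write $\hat\E_t[\,\cdot\,]=\E[\one_{|\xi|\le\ell}\,e^{-\hat\Lambda_t}\,\cdot\mid\mc G_T]$. The conditioning just integrates out $(\xi,W,B)$, so it turns adapted processes into $\mathbb G$-adapted ones. Define
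\[
m_t=\hat\E_t[\delta_{\hat X_t}],\quad e_t=m_t-\tilde\nu_t,\quad D_t=e_t(\R),\quad w_t(x)=e_t((-\infty,x]),\quad u=w-Z .
\]
The differences between the fluxes, the killed masses and the running costs are
\begin{align*}
j&=\hat\E[b(\hat X,\gamma)\delta_{\hat X}]-\Av[I^ib(X^i,\gamma^i)\delta_{\tilde X^{i,z}}],\\
\mathfrak k&=\lambda e+\Av[I^i(\lambda(\tilde X^{i,z})-\lambda(X^i))\delta_{\tilde X^{i,z}}],\\
\mathfrak f&=\hat\E[f(\hat X,\gamma)]-\Av[I^if(X^i,\gamma^i)].
\end{align*}
Apply It\^o's formula to $e^{-\hat\Lambda}\varphi(\hat X)$ and $I^i\varphi(\tilde X^{i,z})$, where $\varphi(y)$ is the integral of a test function over $[y,\infty)$. Integrating out $(\xi,W,B)$ removes the integrals against $W$ and $B$ and commutes with the integral against $W^0$, as one checks on simple integrands. Subtracting \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:u}
\begin{split}
\d u&=\bigl[\partial_x(Au_x+U)-j-\mathfrak k((-\infty,x])\bigr]\d t-(cu_x-c'Z)\,\d W^0\\
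&\quad+\d\mc S-\Av[\one_{x\ge\tilde X^{i,z}}\,\d M^i].
\end{split}
\end{equation}
Also $\d D=-\mathfrak k(\R)\,\d t-\Av[\d M^i]$. So $u-D$ solves \eqref{eq:u} with $-\mathfrak k((x,\infty))$ in place of $\mathfrak k((-\infty,x])$ and $-\one_{x<\tilde X^{i,z}}$ in place of $\one_{x\ge\tilde X^{i,z}}$.

Fix a smooth $\chi\colon\R\to[0,1]$ that vanishes on $(-\infty,-2]$ and equals one on $[-1,\infty)$. By \eqref{eq:expmom} and \eqref{eq:E0}, Lemma \ref{lem:reg} applies to $\chi(-x)\varpi^{1/2}u$ and to $\chi(x)\varpi^{1/2}(u-D)$. Here we use that finite measures belong to $H^{-1}(\R)$. It gives
\begin{equation}\label{eq:H1}
\E'\int_0^T\!\!\int\varpi\,u_x^2\,\d x\,\d t\le C_N,
\end{equation}
with a constant that depends on $N$ but not on $\gamma$.

Let $\kappa(t)=\kappa_0e^{-3C_0t}$ and $\omega=e^{\kappa(t)\jb x}$, and define
\[
\phi(t,x,r)=\bigl(\omega^2r^2+\eps^2\omega^{-2}\bigr)^{1/2},\qquad
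\Psi(t,x,r)=\chi(-x)\phi(t,x,r)+\chi(x)\phi(t,x,r-D_t).
\]
The penalisation and its gradient are
\[
\Phi_t=\int\Psi(t,x,u_t(x))\,\d x,\qquad p_t(x)=\Psi_r(t,x,u_t(x)).
\]
We use the continuous version of $u_t$, and set $p_t=0$ on the null set of times where $u_t\notin H^1_{\mathrm{loc}}$. Direct differentiation gives
\begin{equation}\label{eq:phi}
\begin{gathered}
|\phi_r|\le\omega,\qquad r\phi_r\ge0,\qquad0\le\phi_{rr}\le\omega^3/\eps,\qquad|\phi_{rx}|\le3\kappa\omega,\\
|\phi_x|+|\phi_{xx}|\le C\phi,\qquad\partial_t\phi\le-3C_0\kappa\jb x(\phi-2\eps/\omega).
\end{gathered}
\end{equation}
On $[-1,1]$ we have $\Psi\ge|u|+|u-D|\ge|D|$. Therefore
\begin{equation}\label{eq:equiv}
C^{-1}\Phi\le\eps+|D|+\int_{-\infty}^2\omega|u|+\int_{-2}^\infty\omega|u-D|\le C\Phi,
\qquad\int(|\Psi_x|+|\Psi_{xx}|)\le C\Phi .
\end{equation}
Finally, we introduce the Hamiltonian and an error process that does not depend on $\gamma$:
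\begin{gather*}
H_t(x,q)=\min_{g\in G}\{f_t(x,g)-q\,b_t(x,g)\},\\
\mc E_t=\n_t^2\mc E^0_t+\n_t\Av\bigl[\varpi(\tilde X^{i,z}_t)\bigl(|X^i_t-\tilde X^{i,z}_t|+\eps\jb{X^i_t}\bigr)\bigr].
\end{gather*}

\begin{lemma}\label{lem:key}
We have $\d\Phi=\mathfrak a\,\d t+\d\mc L$, where $\mc L$ is a local martingale whose predictable quadratic variation grows at a rate of at most $C(\Phi^2+\eps\mc E)$. There is a constant $C_2$ such that, for every $\mathbb G$-progressively measurable $K\ge0$,
\begin{equation}\label{eq:key}
K\mathfrak a+\mathfrak f\le C_2(1+K)(\n\Phi+\mc E)+\mathfrak g,
\end{equation}
where $q_t=K_tp_t(\hat X_t)$ and
\[
\mathfrak g_t=\hat\E_t\bigl[f_t(\hat X_t,\gamma_t)-q_tb_t(\hat X_t,\gamma_t)-H_t(\hat X_t,q_t)\bigr].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H1} we may apply It\^o's formula to the two parts of $\Phi$; see Appendix \ref{app:spde}. Let $\mc T=\int a\Psi_{rr}u_x^2$. Since $\jb x^2\omega^3\le C\varpi$ and $a\le C$, Young's inequality gives, for every $\theta>0$,
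\begin{equation}\label{eq:young}
\begin{split}
\int\Psi_{rr}|u_x|\bigl(\n\jb x|Z|+|U|\bigr)&\le\theta\mc T+C_\theta\mc E,\\
\int\omega\bigl(\n\jb x|Z|+|U|\bigr)&\le C(\eps+\mc E).
\end{split}
\end{equation}
We also use the following property of exponential weights, for $n=1,3$:
\begin{equation}\label{eq:weights}
\int\bigl(\chi(-x)\one_{x\ge y}+\chi(x)\one_{x<y}\bigr)\omega^n(x)\,\d x\le C\omega^n(y).
\end{equation}
We now estimate the contributions to $\mathfrak a$ in turn.

\textit{Time dependence.} By \eqref{eq:phi}, the derivative $\partial_t\phi$ contributes at most $-3C_0\kappa\int\jb x\Psi+C\eps$.

\textit{Diffusion.} Since $p_x=\Psi_{rr}u_x+\Psi_{rx}$, the term $\partial_x(Au_x+U)$ and the Brownian It\^o corrections contribute
\[
-\mc T-\int A\Psi_{rx}u_x-\int U\Psi_{rx}-\int\Psi_{rr}u_x(U+cc'Z)+\frac12\int\Psi_{rr}\bigl((c'Z)^2+|S|^2\bigr).
\]
We have $\Psi_{rx}u_x=\partial_x[\Psi_x(x,u(x))]-\Psi_{xx}$, so the second term equals $\int(A'\Psi_x+A\Psi_{xx})\le C\Phi$. By \eqref{eq:young}, the total is at most $-\frac12\mc T+C(\Phi+\mc E)$.

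\textit{Killing.} Integration by parts gives
\begin{align*}
(\lambda e)((-\infty,x])&=\lambda(u+Z)-\int_{-\infty}^x\lambda'w,\\
-(\lambda e)((x,\infty))&=\lambda(u-D+Z)+\int_x^\infty\lambda'(w-D).
\end{align*}
The terms $\lambda u$ and $\lambda(u-D)$ make a nonpositive contribution, because $r\phi_r\ge0$. The terms $\lambda Z$ are covered by \eqref{eq:young}. By Fubini's theorem and \eqref{eq:weights}, the integrals involving $\lambda'$ contribute at most $C\Phi+C\int\omega|Z|$, and the second summand of $\mathfrak k$ contributes at most $C\mc E$. The total is at most $C(\Phi+\mc E)$.

\textit{Jumps.} When a particle with $|\xi_i|\le\ell$ dies, $u$ jumps by $\frac1N\int_0^1\one_{x\ge\tilde X^{i,z}}\,\d z$ and $u-D$ jumps by $-\frac1N\int_0^1\one_{x<\tilde X^{i,z}}\,\d z$. By \eqref{eq:phi} and \eqref{eq:weights}, the jump of $\Phi$ is at most $CN^{-1}\int_0^1\omega(\tilde X^{i,z})\,\d z$ in modulus. Its second-order remainder is at most $C\eps^{-1}N^{-2}\int_0^1\omega^3(\tilde X^{i,z})\,\d z$. The intensity is at most $C\n\jb{X^i}$, and $1/N\le\eps^2$. So the jumps add at most $C\mc E$ to $\mathfrak a$, and at most $C\eps\mc E$ to the rate of quadratic variation.

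\textit{Drift and running cost.} The remaining part of $\mathfrak a$ is $-\langle j,p\rangle$. By the definition of $\mathfrak g$, the shadow contributes $\langle m,H(\cdot,Kp)\rangle+\mathfrak g$ to $\mathfrak f-K\langle j,p\rangle$. For the particles we replace $X^i$ by $\tilde X^{i,z}$ in $f$ and $b$, and use that $H$ is a minimum. This gives
\[
\mathfrak f-K\langle j,p\rangle\le\langle e,H(\cdot,Kp)\rangle+\mathfrak g+C(1+K)\mc E .
\]
Put $\mathsf h(x,r)=H(x,K\Psi_r(x,r))$. Since $e=u_x+Z_x$,
\begin{equation}\label{eq:split}
\langle e,H(\cdot,Kp)\rangle=\int\mathsf h(x,u)\,u_x-\int Z\,\partial_x[H(x,Kp(x))].
\end{equation}
By \eqref{eq:bbar}, $H$ has Lipschitz constant at most $C(1+\n|q|)$ in $x$ and at most $C_0|x|+C\n$ in $q$. Hence
\[
|\partial_x[H(x,Kp(x))]|\le C\n\jb x\bigl((1+K)\omega+K\Psi_{rr}|u_x|\bigr).
\]
By \eqref{eq:young}, the last term of \eqref{eq:split} is at most $\frac12K\mc T+C(1+K)(\eps+\mc E)$.

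For the first term of \eqref{eq:split}, we integrate the derivative of $x\mapsto\int_{D\one_{x>0}}^{u(x)}\mathsf h(x,r)\,\d r$ over each half-line. The boundary terms at infinity vanish along a sequence, because this function is integrable. We obtain
\[
\int\mathsf h(x,u)\,u_x=\int_0^D\mathsf h(0,r)\,\d r-\int_\R\int_{D\one_{x>0}}^{u(x)}\mathsf h_x(x,r)\,\d r\,\d x .
\]
Now $|\mathsf h(0,r)|\le C(1+K)\n$. Also $|\Psi_{rx}|\le3\kappa\omega$ for $|x|\ge2$, so $|\mathsf h_x|\le C(1+K)\n\omega+3KC_0\kappa\jb x\omega$. As $\omega|u-D\one_{x>0}|\le\Psi$, it follows that
\[
\int\mathsf h(x,u)\,u_x\le C(1+K)\n\Phi+3KC_0\kappa\int\jb x\Psi .
\]
When we add all contributions, the terms in $\mc T$ and in $\int\jb x\Psi$ cancel. This proves \eqref{eq:key}.

\textit{Quadratic variation.} The coefficient of $\d W^0$ in $\d\Phi$ is $-\int p\,(cu_x-c'Z)=\int(c'\Psi+c\Psi_x+pc'Z)$. Its square is at most $C\Phi^2+C\int\omega^3Z^2$. The noise $\mc S$ contributes at most $C\int\omega^3|S|^2$. Both integrals are at most $C\eps\mc E$, and the jumps were treated above.
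\end{proof}

\subsection{The Choice of the Control}

Let $C_3\ge1$ be a large constant, fixed in the proof of Proposition \ref{prop:shadow}, and set
\[
\Gamma_t=C_2\int_0^t\mc E_s\,\d s,\qquad\Pi=(\Phi-\Gamma)_+,\qquad\beta_t=e^{-C_3(1+t)\n_t},\qquad K=\beta\Pi/\eps .
\]
From \eqref{eq:close}, \eqref{eq:expmom} and \eqref{eq:E0} we get
\begin{equation}\label{eq:Gamma}
\bigl\|\sup\nolimits_t\n_t^{-15}\Gamma_t\bigr\|_2\le C\eps,\qquad\E'\Gamma_T\le C\eps .
\end{equation}
We would like to have $\mathfrak g=0$, but $q$ itself depends on the control. A short delay removes the circularity.

\begin{lemma}\label{lem:gap}
With this $K$, there is a shadow control such that $\E'\int_0^T\mathfrak g_t\,\d t\le\eps$.
\end{lemma}

\begin{proof}
Here $N$ is fixed. The function $f(t,x,v,g)-q\,\bar b(t,x,v,g)$ is measurable, and continuous in $g$ on the compact set $G$. So it has a measurable minimiser $g^*(t,x,v,q)$ \cite[Theorem 18.19]{AB}. For $h>0$, let $\gamma$ be constant on $[0,h]$ and put
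\[
\gamma_t=g^*(t,\hat X_{t-h},\nu^N_t,q_{t-h})\qquad(t>h).
\]
The processes $\hat X$ and $q$ up to time $t$ depend only on the control up to time $t$. So this defines $\gamma$ successively on intervals of length $h$.

The integrand in $\mathfrak g_t$ is at most $C\n_T\jb{\hat X_t}(1+|q_t|)$, and $|q_t|\le2\Phi_t\omega(\hat X_t)/\eps$. By \eqref{eq:expmom}, \eqref{eq:E0} and \eqref{eq:equiv}, $\Phi$ is bounded in $L^2(\d t\otimes\PP')$ uniformly in the control. Hence the integrand is bounded in $L^{3/2}(\d t\otimes\PP')$ on $\{|\xi|\le\ell\}$, uniformly in $h$. For $t>h$, the choice of $\gamma_t$ also bounds it by
\[
C\n_T\jb{|\hat X|^*_T}\bigl(|q_t-q_{t-h}|+(1+|q_{t-h}|)\,|\hat X_t-\hat X_{t-h}|\bigr).
\]
The increments of $\hat X$ and $\hat\Lambda$ are $O(\sqrt h)$ in $L^2$. It therefore suffices to show that $q_t-q_{t-h}\to0$. This limit and those below are in $\d t\otimes\PP'$-measure as $h\to0$, uniformly over shadow controls.

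The processes $Z,\tilde\nu,\beta,\Gamma$ do not depend on the control. So their increments tend to zero, by continuity of translations; for $Z$ and $\tilde\nu$ we use the weighted norms of \eqref{eq:equiv} with $\kappa=\kappa_0$. In the same norms the increments of $m$ have mean $O(\sqrt h)$, by \eqref{eq:expmom} and \eqref{eq:weights}. It follows that the increments of $D$, $\Phi$ and $K$ tend to zero, and that $u_t-u_{t-h}\to0$ in $L^1(-L,L)$ for every $L$. Interpolation with \eqref{eq:H1} upgrades this to $L^\infty(-L,L)$. Finally, $|u_t(\hat X_t)-u_t(\hat X_{t-h})|\le\|\partial_xu_t\|_{L^2}|\hat X_t-\hat X_{t-h}|^{1/2}\to0$. Since $\Psi_r$ is a continuous function of $(t,x,r,D)$, we conclude that $q_t-q_{t-h}\to0$. So a small $h$ gives the required control.
\end{proof}

\begin{proposition}\label{prop:shadow}
There is a shadow control such that
\[
\E'\int_0^T\mathfrak f_t\,\d t+\frac{\Sigma^2}{C\eps}\le C\eps,\qquad\text{where}\quad
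\Sigma^2=\E'\Bigl[\beta_T\|e_T\|_*^2+\int_0^T\beta_t\|e_t\|_*^2\,\d t\Bigr].
\]
\end{proposition}

\begin{proof}
The function $y\mapsto\frac12y_+^2$ has a $1$-Lipschitz derivative, and $\d\beta\le-C_3\n\beta\,\d t$. So, up to a local martingale and a nonincreasing process, $\beta\Pi^2/(2\eps)+\int_0^\cdot\mathfrak f\,\d t$ has drift at most
\[
-\frac{C_3\n\beta\Pi^2}{2\eps}+K(\mathfrak a-C_2\mc E)+\mathfrak f+\frac{C\beta}\eps(\Phi^2+\eps\mc E).
\]
Insert \eqref{eq:key}, so that the terms $K\mc E$ cancel. Then use
\[
K\Phi\le\beta\Phi^2/\eps,\qquad\Phi\le\beta\Phi^2/\eps+\eps/\beta,\qquad\Pi^2\ge\tfrac12\Phi^2-\Gamma^2 .
\]
None of the constants so far depends on $C_3$. For large $C_3$, the drift is therefore at most
\[
-\beta\Phi^2/\eps+C\bigl(\n\beta\Gamma^2/\eps+\eps\n/\beta+\mc E\bigr)+\mathfrak g .
\]
We have $\n\beta\le C\n^{-30}$ and $\E'[\n_T/\beta_T]\le C$. Take the control from Lemma \ref{lem:gap}. Localisation, Fatou's lemma and \eqref{eq:Gamma} give
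\[
\E'\int_0^T\mathfrak f_t\,\d t+\frac1{4\eps}\E'\Bigl[\beta_T\Phi_T^2+\int_0^T\beta_t\Phi_t^2\,\d t\Bigr]\le C\eps+\frac{\E'\Phi_0^2}{2\eps}.
\]

Next, $\|\Phi_0\|_2\le C\eps$. Indeed, $Z_0=0$, and the offsets $\eps z$ contribute $O(\eps)$. Without the offsets, $e_0(O)$ is centred under $\PP$, with variance at most $\nu_0(O\cap[-\ell,\ell])/N$. The claim follows from \eqref{eq:equiv}, Minkowski's inequality and $\kappa_0<1/(4C_0)$.

Finally, \eqref{eq:norm} and \eqref{eq:equiv} give $\|e_t\|_*\le C\Phi_t+\int|Z_t|$. Here $(\int|Z_t|)^2\le C\eps\mc E_t$ and $Z_T=0$. The result follows from \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\gamma$ be the control from Proposition \ref{prop:shadow}. Under $\PP'$ it is a randomised control, with $\Theta=B$ and $\Theta^0=(\xi_i,\theta_i,W^i,B^i)_i$. Let $(X,\nu)$ be the corresponding solution of \eqref{eq:mfl}. Its cost is at least $V$, by Lemma \ref{lem:random}.

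We compare $(X,e^{-\Lambda},\nu)$ with $(\hat X,e^{-\hat\Lambda},\nu^N)$ as in Remark \ref{rem:use}, using the filtration generated by $(\xi,\Theta^0)$ and $(W,B,W^0)$. The mass discarded by the truncation is controlled by
\[
\mathsf t=\frac1N\sum_i\one_{|\xi_i|>\ell}(\n_T+|X^i|^*_T)+\E\bigl[\one_{|\xi|>\ell}(\n_T+|\hat X|^*_T)\bigm|\mc G_T\bigr].
\]
The pathwise bounds on $X^i$ and $\hat X$ and the Cauchy--Schwarz inequality give $\|\mathsf t\|_2\le C^\circ\vartheta_\ell$. The cost of the second population has mean at most $\E'\mc C^N+\E'\int_0^T\mathfrak f_t\,\d t+C^\circ\vartheta_\ell$. Moreover,
\[
\sr_t\le\|e_t\|_*+\Av|X^i_t-\tilde X^{i,z}_t|+\mathsf t .
\]
On $\{\n_t\le R\}$ we have $\beta_t\ge e^{-C_3(1+T)R}$. So Lemma \ref{lem:gronwall} applies, with a gauge that dominates $\n$, with $\varepsilon_0=C^\circ(\eps+\vartheta_\ell)$ and with $\varepsilon_1=2\Sigma$. This value of $\varepsilon_0$ also accounts for the noise $\eps B$. We obtain
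\[
V\le\E'\mc C^N+\E'\int_0^T\mathfrak f_t\,\d t+C\Sigma+C^\circ(\eps+\vartheta_\ell).
\]
By Young's inequality and Proposition \ref{prop:shadow}, the two middle terms add up to at most $C\eps$. It remains to use $\E'\mc C^N\le\E\,\mc C^N+C^\circ\PP(\Omega_N^c)^{1/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:conv} and \ref{thm:rate}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The upper bound is Proposition \ref{prop:upper}. For the lower bounds take $\ell=\infty$ in Proposition \ref{prop:lower}, so that $\vartheta_\ell=0$, and recall that $\PP(\Omega_N^c)\le C/N$. Minimising over the particle controls gives $V\le V^N+C\eps$ in each regime. All the moments of $\nu_0$ that we used are bounded in terms of $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Suppose first that the costs satisfy Assumption \ref{ass:lip}(i). Proposition \ref{prop:lower} in regime (G) gives $V\le\liminf_NV^N+C^\circ\vartheta_\ell$ for every finite $\ell$. Letting $\ell\to\infty$ and using Proposition \ref{prop:upper}, we get $V^N\to V$.

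For general costs it suffices to find Lipschitz costs that change $\E\,\mc C^N$ and $J$ by arbitrarily little, uniformly in $N$ and in the controls. The bounds \eqref{eq:paths} do not involve the costs. They show that the variables $|X^i_t|^2$ and $|X_t|^2$ form a uniformly integrable family, and hence so do $M_2^2(\nu^N_t)$ and $M_2^2(\nu_t)$. By Assumption \ref{ass:main}(iii), we may truncate the costs and assume that $|f|,|\psi|\le L$.

By the de la Vall\'ee-Poussin criterion, there is a continuous $\varphi\ge0$ with $\varphi(x)/x^2\to\infty$ as $|x|\to\infty$ such that $\E\varphi(X^i_t)$ and $\E\varphi(X_t)$ are uniformly bounded. The set
\[
\mc K_R=[-R,R]\times\{v:\langle v,\varphi\rangle\le R\}
\]
is compact in $\R\times\mc M^2$, so $d_1$ and $d_2$ induce the same topology on it. The pairs $(X^i_t,\nu^N_t)$ and $(X_t,\nu_t)$ lie outside $\mc K_R$ with probability at most $C/R$. Define
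\[
f_n(t,x,v,g)=L\wedge\inf_{(x',v')\in\mc K_R}\bigl\{f(t,x',v',g)+n|x-x'|+n\,d_1(v,v')\bigr\},
\]
and define $\psi_n$ in the same way. These functions are measurable, bounded by $L$, continuous in $g$ and $n$-Lipschitz. For each $t$ they converge to $f$ and $\psi$ uniformly on $\mc K_R\times G$. By dominated convergence in $t$, they change the costs by at most $CL/R+o(1)$ as $n\to\infty$, uniformly in $N$ and in the controls. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Technical Results for Section \ref{sec:lower}}\label{app:spde}

The coefficients $A$ and $c$ are bounded and Lipschitz in $x$, and $2A-c^2\ge\eps^2$. Consider
\begin{equation}\label{eq:lin}
\d y=\bigl(\partial_x(Ay_x)+F\bigr)\d t-cy_x\,\d W^0+\d\mathsf M .
\end{equation}
Here $y_0\in L^2(\Omega;L^2)$, $F\in L^2(\Omega\times[0,T];H^{-1})$, and $\mathsf M$ is a square-integrable $L^2(\R)$-valued martingale, given by stochastic integrals against our Brownian motions and the $M^i$. By the variational theory of \cite{KR}, there is a unique solution in $L^2(\Omega\times[0,T];H^1)$ with c\`adl\`ag paths in $L^2$, and
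\begin{equation}\label{eq:apriori}
\E\int_0^T\|y_t\|_{H^1}^2\,\d t\le C_N\,\E\Bigl[\|y_0\|_{L^2}^2+\int_0^T\|F_t\|_{H^{-1}}^2\,\d t+\|\mathsf M_T\|_{L^2}^2\Bigr].
\end{equation}
There are at most $N$ jumps, so the theory for continuous noise can be applied between them. Lower-order terms with bounded coefficients are allowed. Multiplying the unknown by $\varpi^{1/2}$ gives the same result in the spaces with weight $\varpi$.

\begin{lemma}\label{lem:reg}
Every adapted $y\in L^2(\Omega\times[0,T];L^2)$ that solves \eqref{eq:lin} in the sense of distributions is the variational solution. In particular, it satisfies \eqref{eq:apriori}.
\end{lemma}

\begin{proof}
Subtracting the variational solution, we may assume that $y_0$, $F$ and $\mathsf M$ vanish. For $\theta\ge1$ let $\mathsf y=(\theta^2-\partial_x^2)^{-1}y$, and equip $H^{-1}$ with the norm given by $|y|_\theta^2=\theta^2\|\mathsf y\|_{L^2}^2+\|\mathsf y_x\|_{L^2}^2$. By It\^o's formula for the squared norm \cite{KR} in the triple $L^2\subset H^{-1}\subset H^{-2}$, the drift of $|y|_\theta^2$ is $2\int y(A\mathsf y_x)_x+|cy_x|_\theta^2$. We have $(A\mathsf y_x)_x=A(\theta^2\mathsf y-y)+A'\mathsf y_x$. Since $cy_x=(cy)_x-c'y$, we also have $|cy_x|_\theta\le\|cy\|_{L^2}+\theta^{-1}\|c'y\|_{L^2}$. So the drift is at most
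\[
(-\eps^2+C/\theta)\|y\|_{L^2}^2+C\theta\|y\|_{L^2}|y|_\theta .
\]
For large $\theta$ this is at most a constant times $|y|_\theta^2$. Gr\"onwall's inequality gives $y=0$.
\end{proof}

In Section \ref{sec:lower} we apply It\^o's formula to functionals $\int\mathsf F(t,x,y_t(x),\zeta_t)\,\d x$ of a variational solution $y$. The function $\mathsf F(t,x,r,\zeta)$ is smooth, and $\mathsf F_{rr}$ is bounded in $r$, locally uniformly in the other variables. To justify the formula, insert a cutoff in $x$, mollify the equation in $x$, apply the finite-dimensional formula at each point, and integrate. As the mollification is removed, $\mathsf F_r$ evaluated along the solution converges in $L^2_tH^1_{\mathrm{loc}}$. The drift converges in $L^2_tH^{-1}_{\mathrm{loc}}$, and the martingale coefficients and jumps converge in $L^2_{\mathrm{loc}}$. So every term passes to the limit. The cutoff is then removed by dominated convergence, using the bounds with weight $\varpi$.

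\end{document}
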